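\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Emp}{}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem*{Example}{Example}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\sig}{\sigma}
\newcommand{\res}{\operatorname{res}}
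\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\symb}{\langle f_0,\dots,f_n\rangle}

\begin{document}

\title[Residues and symbols for arbitrary Newton polytopes]{Residues and symbols for systems with arbitrary Newton polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Soprounov's reciprocity for residues and tame symbols from toroidal varieties to all complete varieties, and for residues we remove its disjointness hypothesis. This gives a Gel'fond--Khovanskii formula, with rational functions in place of the combinatorial coefficients, for every system of Laurent equations with finitely many roots. Over a complete valued field we show that both the Gel'fond--Khovanskii formula and Khovanskii's product formula keep their integer coefficients for arbitrary Newton polytopes, and even for analytic equations, if the roots are taken over a compact piece of the intersection of the amoebas. In the non-archimedean case of characteristic zero no other sets of roots admit such formulas.
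\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{Emp}
For one equation in one unknown, the residue formula and Weil's reciprocity express sums and products over the roots by two local terms, one for each end of the Newton segment. In several variables, consider a system of non-zero Laurent polynomials
\begin{equation}\label{e:system}
f_1(t)=\dots=f_n(t)=0
\end{equation}
on the $n$-dimensional torus $\T$. Put $\omega_0=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}$. For an isolated root $x$ let $\mu(x)$ be its multiplicity and $\Res_x(g)$ the Grothendieck residue of $g\,\omega_0/(f_1\cdots f_n)$. If $J=\det(t_j\,\p f_i/\p t_j)$, then $\Res_x(gJ)=\mu(x)g(x)$.

The Newton polytopes $\D_1,\dots,\D_n$ are called \emph{developed} if none is a point and every non-zero linear function has a unique maximum point on at least one of them. For such systems over $\C$, Gel'fond and Khovanskii \cite{GKh} and Khovanskii \cite{Kh} proved, respectively, that
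\begin{align}
\sum_x\Res_x(g)&=\sum_A c(A)\res_A\frac{g\,\omega_0}{f_1\cdots f_n},\label{e:sum}\\
\prod_x f_0(x)^{\mu(x)}&=\prod_A\symb_A^{c(A)}.\label{e:prod}
\end{align}
Here $g$ is a Laurent polynomial, $f_0$ is a monomial, and $A$ runs over the vertices of $\D_1+\dots+\D_n$. The residue and the symbol at $A$ are explicit in the coefficients. The integer $c(A)$ is the \emph{combinatorial coefficient}, into which we have absorbed the customary sign $(-1)^n$.

Soprounov \cite{S} derived the product formula and the formula for the sum of values, in every characteristic, from one reciprocity theorem for Parshin's residues and symbols. It concerns a toroidal variety whose boundary is covered by sets $D_i'$, $D_i''$ with $D_i'\cap D_i''=\varnothing$. In the application to \eqref{e:system} this disjointness is the condition that the polytopes be developed. It excludes, for example, two equations in two variables with the same Newton polygon.

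Our aim is to find out what holds without this condition. We first prove a reciprocity theorem on an arbitrary complete variety, in which disjointness is replaced by a choice of algebraic partitions of unity (Theorem~\ref{T:recip}). It contains the two main theorems of \cite{S}, and it gives a formula with no assumption on the polytopes and no genericity.

\begin{ThA}
Suppose \eqref{e:system} has finitely many roots over an algebraically closed field, and let $\D$ be any $n$-dimensional lattice polytope. For each proper face $\G$ of $\D$ there is a row $b_\G$ of $n$ Laurent polynomials such that $h_\G=\sum_i b_{\G,i}f_i$ has initial form $1$ with respect to every linear function whose maximum set on $\D$ is $\G$. For any such rows and any Laurent polynomial $g$,
$$\sum_x\Res_x(g)=(-1)^n\sum_F\res_F\left(g\,
\frac{\det(b_{\G_0},\dots,b_{\G_{n-1}})}{h_{\G_0}\cdots h_{\G_{n-1}}}\,\omega_0\right),$$
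where $F$ runs over the complete flags $\G_0\subset\dots\subset\G_{n-1}$ of faces of $\D$.
\end{ThA}

Here $\res_F$ is, up to sign, the constant term of an iterated Laurent series. If the system is non-degenerate in the sense of Bernstein and $\D=\D_1+\dots+\D_n$, then $b_\G$ is found from the face system at $\G$ alone.

We then ask when \eqref{e:sum} and \eqref{e:prod} hold as they stand, with integer coefficients. Let $K$ be an algebraically closed field, complete for a non-trivial absolute value, and put $\Log t=(\log|t_1|,\dots,\log|t_n|)$. Let $\Omega\subseteq\R^n$ be open and convex, and let $f_1,\dots,f_n$ be non-zero analytic functions on $\Log^{-1}\Omega$. The \emph{amoeba} $\cA_i$ is the closure of $\Log\{f_i=0\}$ in $\Omega$. A \emph{chamber} is a component of $\Omega\setminus\bigcup\cA_i$. A \emph{cluster} is a compact, relatively open subset of $\cA=\bigcap\cA_i$. To a cluster we attach integers $c(A)$, indexed by the chambers and depending only on the amoebas.

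\begin{ThB}
Let $C$ be a cluster. Then \eqref{e:sum} and \eqref{e:prod} hold, with $x$ running over the roots with $\Log x\in C$ and $A$ over the chambers, for every analytic function $g$ and every invertible analytic function $f_0$ on $\Log^{-1}\Omega$.
\end{ThB}

The cluster may have positive dimension, and $K$ may have any characteristic. The results of \cite{GKh,Kh,S} on developed systems are the case where $K$ is non-archimedean and all non-zero coefficients have absolute value $1$. For arbitrary polytopes and generic non-archimedean absolute values of the coefficients, the whole of $\cA$ is a cluster. The symbol of a chamber is no longer a monomial in the coefficients: it has an additional factor of Contou-Carr\`ere type.

The hypothesis of Theorem B is sharp.

\begin{ThC}
Let $K$ be non-archimedean of characteristic zero. Let $\cB$ be the set of all Laurent polynomial systems whose coefficients have given absolute values; these systems share their amoebas in $\R^n$. Fix constants $\gamma(A)\in K$. Suppose that each system $z$ in a non-empty open subset $\cB'\subseteq\cB$ has a set $V_z$ of isolated roots such that
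$$\sum_{x\in V_z}\mu(x)g(x)=\sum_A\gamma(A)\res_A\frac{gJ\,\omega_0}{f_1\cdots f_n}$$
for all Laurent polynomials $g$. Then there is a cluster $C$, possibly empty, such that $V_z$ is the set of all roots over $C$ for every $z\in\cB'$.
\end{ThC}
\end{Emp}

\begin{Emp}
Section 2 contains a determinant identity and the definition of the coefficients of a cluster. Section 3 treats complete varieties. In sections 4 and 5 we prove the additive and the multiplicative halves of Theorem B; the additive half comes from a formula that needs no assumption on the individual amoebas. In section 6 we prove Theorems A and C and recover the developed case. The standard results on residues and symbols that we use are stated in the appendix.
\end{Emp}

\begin{Emp}{\it Remarks.}
Global residues of non-degenerate systems were computed by other methods in \cite{CDS} for multiples of one polytope, and in \cite{S2} for full-dimensional polytopes. See \cite{DD} for recent work on zeros at infinity. A weakening of developedness adapted to a given monomial is studied in \cite{EKh}. The Poisson formula \cite{DS} expresses the product of the roots of a non-degenerate system by facet resultants. Rabinoff \cite{R} computed the number of roots over a component of an intersection of tropical hypersurfaces; for bounded components Theorem B gives their sums and products as well. Intersections of complex amoebas are studied in \cite{JW}.

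Several ideas below are borrowed. The determinant cocycle is a \v Cech form of the Cauchy--Fantappi\`e kernel (compare \cite{H}), and the argument of section 3 is of the adelic kind used in \cite{HY}. The complex case of the product formula adapts the topological method of \cite{GKh} and \cite{KhM}. The series defining our symbol is that of the higher Contou-Carr\`ere symbol, whose integrality is due to Gorchinskiy and Osipov \cite{GO}; for $n=1$ compare P\'al's regulator \cite{Pal}.

Two limitations should be stated. In the generality of Theorem A we obtain the product over the roots as a determinant of flag residues (Remark~\ref{R:all}), and not as a product of symbols. Also, we do not prove a converse to Theorem B over $\C$ or in positive characteristic.
\end{Emp}

\begin{Emp}
Throughout, $k$ is an algebraically closed field and $K$ is a valued field as above. Thus $K$ is either non-archimedean or $\C$, taken with its usual absolute value. The standard basis rows are $e_1,\dots,e_n$.
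\end{Emp}

\section{B\'ezout Rows and Combinatorial Coefficient}

In this section we set up the cocycles from which the coefficients in our formulas are obtained.

\subsection{B\'ezout rows}
Let $f=(f_1,\dots,f_n)$ be elements of a commutative ring $R$. A \emph{B\'ezout row} for $f$ is a row $a\in R^n$ with $a\cdot f=1$.

\begin{Prop}\label{P:cocycle}
Any B\'ezout rows $a_0,\dots,a_n$ for $f$ satisfy
$$\sum_{j=0}^n(-1)^j\det(a_0,\dots,\widehat{a_j},\dots,a_n)=0.$$
\end{Prop}

\begin{proof}
The sum is the determinant of the matrix with rows $(1,a_j)$. Its first column is a linear combination of the others.
\end{proof}

\subsection{Tube domains}
For a connected open set $U\subseteq\R^n$, let $\cO(U)$ be the ring of analytic functions on $\Log^{-1}U$. Its elements are the series $g=\sum_{a\in\Z^n}g_at^a$ with $|g_a|e^{\langle a,w\rangle}\to0$ for every $w\in U$. On a general open set we allow one series for each component. We put $\res_U(g\,\omega_0)=g_0$, and use any connected subset of $U$ as a subscript in the same sense.

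The function $f_i$ is invertible over $\Omega\setminus\cA_i$. A series that converges over $U$ converges over its convex hull, so the chambers are convex. If $K$ is non-archimedean, $\cA_i$ is the set of $w$ at which the largest value of $|f_{i,a}|e^{\langle a,w\rangle}$ is attained at least twice (see \cite{R}). In that case a unit of $\cO(U)$ has one term that is strictly dominant throughout $U$.

\subsection{Combinatorial coefficient}
A \emph{region} is a finite union $P\subset\Omega$ of closed $n$-simplices. Triangulate $P$. For an $(n-1)$-simplex $\sig=[v_1,\dots,v_n]$ of $\p P$ with ordered vertices, let $\sgn\sig$ be the sign of $\det(v_1-o,\dots,v_n-o)$, where $o$ is the remaining vertex of the adjacent $n$-simplex.

Let $W\supset\p P$ be covered by open sets $U_\alpha$, and let $\theta$ be an alternating \v Cech $(n-1)$-cocycle of this covering with locally constant values. Choose a triangulation and indices $\alpha(v)$ such that the open star of each vertex $v$ in $\p P$ lies in $U_{\alpha(v)}$. The usual comparison of \v Cech and simplicial cohomology shows that
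\begin{equation}\label{e:pairing}
\theta(\p P)=\sum_{\sig=[v_1,\dots,v_n]}\sgn\sig\cdot\theta_{\alpha(v_1)\dots\alpha(v_n)}\big|_{\operatorname{int}\sig}
\end{equation}
is the value of the cohomology class of $\theta$ on the cycle $\p P$. Thus it is independent of the choices and depends only on the class of $\p P$ in $H_{n-1}(W)$.

Given a cluster $C$, choose a region $P$ with $P\cap\cA=C$ and $\p P\cap\cA=\varnothing$. A \emph{coloring} assigns to each vertex $v$ of $\p P$ an index $i(v)$ such that the open star of $v$ in $\p P$ misses $\cA_{i(v)}$. A simplex is \emph{colorful} if it has all $n$ colors, and we then order its vertices by color. The interior of a colorful simplex lies in a chamber.

\begin{Def}
The \emph{combinatorial coefficient} $c(A)$ is the sum of $\sgn\sig$ over the colorful simplices whose interior lies in the chamber $A$.
\end{Def}

This is \eqref{e:pairing} for the covering of $\Omega\setminus\cA$ by the $n$ sets $\Omega\setminus\cA_i$, with $\theta$ the characteristic function of $A$. Two choices of $P$ have homologous boundaries in $\Omega\setminus\cA$. Hence $c(A)$ depends only on $C$ and $A$, and it vanishes for all but finitely many $A$.

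Call a coloring \emph{fine} if $\p P$ is a full subcomplex and the closed star in $P$ of each boundary vertex $v$ misses $\cA_{i(v)}$. Fine colorings exist after sufficiently many barycentric subdivisions.

\section{Residue and Symbol on Complete Varieties}

Let $X$ be a complete irreducible $n$-dimensional variety over $k$. A flag $F$ is a chain $X_0\subset\dots\subset X_n=X$ of irreducible closed subvarieties with $\dim X_j=j$. We write $\res_F$ and $\symb_F$ for Parshin's residue and tame symbol.

\subsection{Partitions of unity}
Let $D\subset X$ be a proper closed subset and $U=X\setminus D$. Let $Z_1,\dots,Z_n$ be proper closed subschemes of $U$ with ideal sheaves $\cI_1,\dots,\cI_n$. We assume only that $V=Z_1\cap\dots\cap Z_n$ is closed in $X$, as it is when $V$ is finite. Let $\cF(Z)$ be the finite set of flags such that
$$X_0\in U,\qquad X_{j-1}\subseteq\ov Z_j,\quad X_j\not\subseteq\ov Z_j\quad(1\le j\le n).$$

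\begin{Def}
A \emph{partition of unity} at an irreducible subvariety $Y$ is a row $\rho\in k(X)^n$ with sum $1$ such that, for some open $N\subseteq X$ meeting $Y$, each $\rho_i$ is a section of $\cI_i$ over $N\cap U$.
\end{Def}

For example, $e_i$ is a partition of unity at $Y$ if $Y\not\subseteq\ov Z_i$. If $U$ is affine, finitely many rows provide a partition of unity at every $Y\subseteq D$. Indeed, cover $D$ by finitely many affine open sets $N$ missing $V$; then the $\cI_i$ generate the unit ideal on each affine variety $N\cap U$.

\subsection{Main theorem}

\begin{Th}\label{T:recip}
For every irreducible closed $Y\subseteq D$ choose a partition of unity $\rho_Y$, using finitely many rows in all. For a flag with $X_{n-1}\subseteq D$ put $c(F)=\det(\rho_{X_0},\dots,\rho_{X_{n-1}})\in k(X)$.
\begin{enumerate}
\item If $\omega$ is a rational $n$-form and $\cI_1\cdots\cI_n\,\omega$ is regular on $U$, then
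$$\sum_{F\in\cF(Z)}\res_F\omega=(-1)^n\sum_{X_{n-1}\subseteq D}\res_F\big(c(F)\,\omega\big).$$
\item If all $\rho_Y$ are standard basis rows and $f_0,\dots,f_n$ are invertible on $U\setminus\bigcup Z_i$, then
$$\prod_{F\in\cF(Z)}\symb_F=\prod_{X_{n-1}\subseteq D}\symb_F^{(-1)^nc(F)}.$$
\end{enumerate}
\end{Th}

\begin{proof}
For $Y$ contained neither in $D$ nor in $V$, put $\rho_Y=e_{i(Y)}$, where $i(Y)$ is the largest $i$ with $Y\not\subseteq\ov Z_i$. Let $d_j(F)$ be the determinant of the rows $\rho_{X_0},\dots,\rho_{X_n}$ with $\rho_{X_j}$ omitted. Partitions of unity are B\'ezout rows for $(1,\dots,1)$, so Proposition~\ref{P:cocycle} gives
$$\sum_{j=0}^n(-1)^jS_j=0,\qquad S_j=\sum_{F:\ X_0\notin V}\res_F\big(d_j(F)\,\omega\big).$$
The sums are finite because only finitely many forms occur. The form $d_j(F)\omega$ does not depend on $X_j$. By Parshin's reciprocity, $S_j=0$ for $0<j<n$.

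Consider a flag in $S_n$ with $X_{n-1}\not\subseteq D$. The generic point of $X_{n-1}$ lies in $U$ and in every open set meeting one of $X_0,\dots,X_{n-1}$. At this point the $i$-th column of $d_n(F)$ lies in $\cI_i$. Hence $d_n(F)\omega$ is regular there and its residue is zero. Since $D\cap V=\varnothing$, we get $S_n=\sum_{X_{n-1}\subseteq D}\res_F(c(F)\omega)$.

Reciprocity along the curves $X_1\not\subseteq V$ shows that $-S_0$ is the sum of $\res_F(d_0(F)\omega)$ over the flags with $X_0\in V$ and $X_1\not\subseteq V$. No member of such a flag lies in $D$, and $i(X_1)\le\dots\le i(X_n)$. So $d_0(F)$ equals $1$ if $i(X_j)=j$ for all $j\ge1$, and equals $0$ otherwise. The first alternative describes exactly the flags of $\cF(Z)$. This proves (1).

In (2) the $d_j(F)$ are integers, and we repeat the argument with $\symb_F^{d_j(F)}$ in multiplicative notation. Only the step for $S_n$ changes. If $X_{n-1}\not\subseteq D$ and $d_n(F)\ne0$, then every $e_i$ occurs among the rows, so $X_{n-1}$ lies in no $\ov Z_i$. Then all $f_j$ are units at its generic point and the symbol is $1$.
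\end{proof}

\begin{Cor}\label{C:cube}
Let $D_i=D_i'\sqcup D_i''$, $1\le i\le n$, be disjoint unions of proper closed subsets of $X$. Suppose that $\omega$ is regular and $f_0,\dots,f_n$ are invertible outside $\bigcup D_i$. For a choice $G$ of sets $G_i\in\{D_i',D_i''\}$, let $|G|$ be the number of double primes, and let $\cF(G)$ be the set of flags with $X_{j-1}\subseteq G_j$ and $X_j\not\subseteq G_j$ for all $j$. Then
$$(-1)^{|G|}\sum_{F\in\cF(G)}\res_F\omega\qquad\text{and}\qquad\prod_{F\in\cF(G)}\symb_F^{(-1)^{|G|}}$$
do not depend on $G$.
\end{Cor}

\begin{proof}
It suffices to change one set $G_l$. Take $D=\bigcup_{i\ne l}(D_i\setminus G_i)$, $Z_l=D_l\setminus D$, and $Z_i=G_i\setminus D$ for $i\neq l$, with ideals raised to a high power. At each $Y\subseteq D$ some $e_i$ with $i\ne l$ is a partition of unity, so all $c(F)$ vanish. The set $\cF(Z)$ is the disjoint union of the two sets $\cF(G)$ being compared.
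\end{proof}

For a toroidal pair with a reasonable covering, Corollaries 3.13 and 4.7 of \cite{S} turn this statement into Theorems 3.15 and 4.8 of \cite{S}. Without disjointness, the boundary sum can still be confined to flags of strata.

\begin{Cor}\label{C:toroidal}
In Theorem~\ref{T:recip} suppose that $(X,D)$ is toroidal in the sense of \cite{S}, and that $\rho_Y$ depends only on the stratum containing the generic point of $Y$. Then $c(F)=0$ unless $F$ consists of closures of strata.
\end{Cor}

\begin{proof}
Let $O_j$ be the stratum of the generic point of $X_j$. Then $O_j\subseteq\ov O_{j+1}$. If $c(F)\ne0$, the strata $O_0,\dots,O_{n-1}\subseteq D$ are distinct. Hence $\dim O_j=j$ and $X_j=\ov O_j$.
\end{proof}

\section{Residue on Tube Domains}

Let $f_1,\dots,f_n\in\cO(\Omega)$. Denote by $W$ the complement in $\Omega$ of the closure of $\Log\{f_1=\dots=f_n=0\}$. It contains $\Omega\setminus\cA$. In this section we compute the sum of the residues over any region whose boundary lies in $W$.

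\subsection{Finiteness}

\begin{Prop}\label{P:finite}
Every point of $W$ has a neighborhood $U$ such that $f$ has a B\'ezout row over $\cO(U)$. If $P$ is a region with $\p P\subset W$, then finitely many roots lie over $P$. For the image $w\in P$ of such a root there are a box $U\ni w$ and polynomials $p_j(t_j)\in(f_1,\dots,f_n)\cO(U)$ all of whose roots have absolute value $e^{w_j}$.
\end{Prop}

\begin{proof}
Over $\C$ the preimage of an open box is Stein. In the non-archimedean case the preimage of a convex polytope with vertices in $(\log|K^\times|)^n$ and rational slopes is affinoid. The first assertion follows from Cartan's Theorem B or from the affinoid Nullstellensatz.

Over $\C$ the roots over $P$ form a compact analytic subset of an open set in $\C^n$, which is finite. In the non-archimedean case choose a polytope $Q\subset\Omega$ as above with $P$ in its interior. By the first assertion the Berkovich zero locus over $Q$ has no point over $\p P$. Its part over $P$ is therefore open and closed, hence affinoid, and has empty boundary. Such a space is finite \cite[Corollary 2.5.13]{Be}.

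Finally, take a small box around $w$ near which all roots lie over $w$ itself. By the same two theorems, a power of $\prod_{\Log x=w}(t_j-x_j)$ lies in the ideal.
\end{proof}

\subsection{Main theorem}

\begin{Th}\label{T:res}
Let $P$ be a triangulated region with $\p P\subset W$. For each vertex $v$ of $\p P$ let $a_v$ be a B\'ezout row for $f$ over a neighborhood of the open star of $v$ in $\p P$. Then for all $g\in\cO(\Omega)$
$$\sum_{\Log x\in P}\Res_x(g)=\sum_{\sig=[v_1,\dots,v_n]}\sgn\sig\cdot\res_{\operatorname{int}\sig}\big(g\det(a_{v_1},\dots,a_{v_n})\,\omega_0\big).$$
\end{Th}

\begin{proof}
Cover $W$ by all open sets equipped with a B\'ezout row. By Proposition~\ref{P:cocycle}, the constant terms of the functions $g\det(a_1,\dots,a_n)$ form a locally constant alternating cocycle $\theta$. The right side is $\theta(\p P)$.

The set $P\setminus W$ is finite, and $\p P$ is homologous in $W$ to the sum of the boundaries of small cross-polytopes around its points. So we may assume that $P$ has the vertices $w\pm\delta e_j$ and lies in the box $U$ of Proposition~\ref{P:finite}. Write $p_j=\sum_iB_{ji}f_i$. Since $p_j$ is invertible off the hyperplane through $w$ orthogonal to $e_j$, we may use the row $(B_{j1},\dots,B_{jn})/p_j$ at both vertices $w\pm\delta e_j$. This gives
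$$\theta(\p P)=\sum_{\epsilon\in\{\pm1\}^n}\epsilon_1\cdots\epsilon_n\res_\epsilon\frac{g\det B\;\omega_0}{p_1\cdots p_n},$$
where $\res_\epsilon$ is taken in the orthant $\epsilon$ at $w$.

We claim that this is the sum of the Grothendieck residues of the displayed form for the system $p$. Both quantities can be computed term by term in the Laurent series of $g\det B$. For a monomial both split into $n$ one-variable factors, and these agree by the residue formula on $\mathbb P^1$. The transformation law \eqref{e:transf} finishes the proof.
\end{proof}

\begin{Cor}\label{C:sum}
Formula \eqref{e:sum} holds for the roots over any cluster.
\end{Cor}

\begin{proof}
Choose a coloring and take $a_v=e_{i(v)}/f_{i(v)}$. The determinant is $1/(f_1\cdots f_n)$ on colorful simplices and zero on the others.
\end{proof}

\section{Symbol on Tube Domains}

We now define the symbol of a chamber and prove \eqref{e:prod}. The complex case is topological. It yields an identity between series with integer coefficients, which then passes to every non-archimedean field.

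\subsection{Symbol of units}
The symbol $[m_0,\dots,m_n]\in K^\times$ of monomials $m_i=c_it^{a_i}$, used in \cite{Kh} and \cite[Definition 3.8]{S}, is determined by the following properties. It is multiplicative in each argument and skew-symmetric. For a constant $c$ we have $[c,m_1,\dots,m_n]=c^{\det(a_1,\dots,a_n)}$. Finally, $[t_{j_0},\dots,t_{j_n}]$ is $-1$ if all $n$ variables occur, and $1$ otherwise.

Let $U$ be open and convex, and let $u_0,\dots,u_n\in\cO(U)^\times$. Write $u_i=m_i\varepsilon_i$ with $m_i$ a monomial. Over $\C$ we require that $\varepsilon_i$ have a logarithm, and we choose one. In the non-archimedean case $m_i$ is the dominant term, so that $\varepsilon_i=1+\sum_{b\ne0}y_{i,b}t^b$.

\begin{Def}
The \emph{symbol} of $u_0,\dots,u_n$ on $U$ is $\langle u_0,\dots,u_n\rangle_U=[m_0,\dots,m_n]\,E$, where
\begin{equation}\label{e:E}
E=\exp\sum_{j=0}^n(-1)^j\res_U\Big(\log\varepsilon_j\,\bigwedge_{i<j}\frac{dm_i}{m_i}\wedge\bigwedge_{i>j}\frac{du_i}{u_i}\Big).
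\end{equation}
In the non-archimedean case $E$ is first expanded over $\mathbb Q$ as a formal power series in the $y_{i,b}$ and then evaluated.
\end{Def}

Give $y_{i,b}$ the \emph{weight} $b$. Every monomial of $E$ has weight zero. The next statement is essentially contained in \cite{GO}; we include a direct proof.

\begin{Prop}\label{P:integral}
The series $E$ has integer coefficients. In the non-archimedean case it converges to an element of $K^\times$.
\end{Prop}

\begin{proof}
For integrality we may assume that there are finitely many variables. An integer power series with constant term $1$ is a formally convergent product of integer powers of factors $1-M$, where $M$ is a non-constant monomial. Apply this to $\varepsilon_i$ as a series in the $y_{i,b}t^b$. By multilinearity it is enough to treat the exponential of the residue of
$$\log(1-\xi_0t^{b_0})\,\bigwedge_{l=1}^r d\log(1-\xi_lt^{b_l})\wedge\bigwedge_{l=r+1}^n d\log t^{b_l},$$
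where the $\xi_l$ are non-constant monomials in the $y_{i,b}$. With $\delta=\det(b_1,\dots,b_n)$, this residue is
$$(-1)^{r+1}\delta\sum\frac{\xi_0^{k_0}\cdots\xi_r^{k_r}}{k_0},$$
summed over the positive integers $k_l$ with $\sum_{l\le r}k_lb_l=0$.

Suppose it is non-zero. Then the integer relations among $b_0,\dots,b_n$ form a group of rank one, with a generator $(q_0,\dots,q_r,0,\dots,0)$ in which all $q_l>0$. The exponential equals $(1-\xi_0^{q_0}\cdots\xi_r^{q_r})^{(-1)^r\delta/q_0}$. Cramer's rule gives a relation with first entry $\delta$, so $q_0$ divides $\delta$. This proves integrality.

For $w\in U$ the numbers $|y_{i,b}|e^{\langle b,w\rangle}$ are less than $1$ and tend to $0$. The absolute value of a monomial of weight zero is the same monomial in these numbers. Hence $E$ converges and $|E-1|<1$.
\end{proof}

Over $\C$ the symbol is a value of the character $\{u_0,\dots,u_n\}$ recalled in section~\ref{S:top}.

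\begin{Prop}\label{P:torus}
Let $K=\C$ and $w\in U$, and orient $T_w=\Log^{-1}w$ by $d\arg t_1\wedge\dots\wedge d\arg t_n$. Then $\langle u_0,\dots,u_n\rangle_U=\{u_0,\dots,u_n\}(T_w)$. In particular, the symbol does not depend on the decompositions of the $u_i$.
\end{Prop}

\begin{proof}
By multiplicativity,
$$\{u_0,\dots,u_n\}=\{m_0,\dots,m_n\}\prod_{j=0}^n\{m_0,\dots,m_{j-1},\varepsilon_j,u_{j+1},\dots,u_n\}.$$
By skew-symmetry and \eqref{e:exp}, the product over $j$ takes the value $E$ on $T_w$. The value of the first factor has all the properties that determine $[m_0,\dots,m_n]$. For the last of them, replace one copy of a repeated variable by $-1$ and use \eqref{e:exp}.
\end{proof}

\subsection{Main theorem}

\begin{Th}\label{T:symb}
Let $C$ be a cluster and $f_0\in\cO(\Omega)^\times$. Then
$$\prod_{\Log x\in C}f_0(x)^{\mu(x)}=\prod_A\symb_A^{c(A)}.$$
\end{Th}

\begin{proof}
Fix a region $P$ for $C$ and a fine coloring. The right side is the product of $\symb_\sig^{\sgn\sig}$ over the colorful simplices, where the subscript $\sig$ stands for the chamber containing $\sig$.

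\smallskip
\emph{Step 1: $K=\C$.} Let $\delta:P\to\R^n$ be affine on each simplex, with $\delta(v)=e_{i(v)}$ at boundary vertices and $\delta=0$ at interior vertices. Then $\delta_i$ vanishes on $\cA_i\cap P$, and $\sum\delta_i=1$ on $\p P$. For $0\le s\le1$ define $\phi^s:\Log^{-1}P\to\R^n$ by
$$\phi_i^s(t)=(1-s)|f_i(t)|+s\,\delta_i(\Log t).$$
The function $\phi_i^s$ vanishes wherever $f_i$ does. At each point over $\p P$ there is an $i$ for which both $\delta_i$ and $|f_i|$ are positive. So $\phi^s$ is bounded away from $0$ over $\p P$, uniformly in $s$. Therefore, for small $\epsilon\in\R^n_{>0}$, the fibres $(\phi^s)^{-1}(\epsilon)$ stay in a compact subset of
$$M=\Log^{-1}(\operatorname{int}P)\setminus\{f_1\cdots f_n=0\}.$$
Pulling back the generator of $H^n(\R^n,\R^n\setminus\{\epsilon\})$ by $\phi^s$ gives a class in $H_c^n(M)\cong H_n(M)$ that does not depend on $s$. We normalize the sign so that the fibres of $(|u_1|,\dots,|u_n|)$, for non-vanishing local holomorphic coordinates $u_i$, are oriented by $\bigwedge d\arg u_i$.

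For $s=0$ and generic small $\epsilon$, this class is the sum of the Grothendieck cycles $\gamma_x$ of the roots over $C$. For $s=1$, a point with $\delta=\epsilon$ lies inside a simplex having an interior vertex and boundary vertices of all $n$ colors. Since $\p P$ is full, there is exactly one such point $w_\sig$ for each colorful simplex $\sig$. It lies in the chamber of $\sig$, and the Jacobian of $\delta$ there has sign $\sgn\sig$. Thus
$$\sum_x\gamma_x=\sum_\sig\sgn\sig\cdot T_{w_\sig}\quad\text{in }H_n(M,\Z).$$
Apply $\{f_0,\dots,f_n\}$. Near $x$ the function $f_0$ has a logarithm, so by \eqref{e:exp} the value on $\gamma_x$ is $f_0(x)^{\mu(x)}$. The values on the tori are given by Proposition~\ref{P:torus}.

\smallskip
\emph{Step 2: $K$ is non-archimedean and $f_0,\dots,f_n$ are Laurent polynomials.} Let $(\lambda_s)_{s\in S}$ be the list of their non-zero coefficients, and put $r_s=|\lambda_s|$. Replacing $\lambda_s$ by indeterminates $z_s$ gives polynomials $F_0,\dots,F_n$. Shrink $\Omega$ to a relatively compact convex neighborhood of $P$. By compactness there is $\vartheta<1$ bounding the ratio of any other term to the dominant term, both for $f_0$ on $\Omega$ and for $f_{i(v)}$ on the closed star of each $v$.

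Let $\Lambda$ be the ring of series $\sum_{\nu\in\Z^S}n_\nu z^\nu$ with $n_\nu\in\Z$ such that $\sum|n_\nu|_\infty\, r^{N\nu}<\infty$ for all large $N$. Here $|\cdot|_\infty$ is the usual absolute value. In such a series only finitely many non-zero terms have $r^\nu$ above a given positive bound. Hence $z\mapsto\lambda$ defines a homomorphism $\Lambda\to K$. For large $N$ the series also converges absolutely on the complex polycircle $|z_s|=r_s^N$, and it is determined by its values there.

Fix a colorful simplex $\sig$ and $w\in\sig$. The variables $y_{i,b}$ of $F_0,\dots,F_n$ at $\sig$ are ratios of two of the $z_s$. A monomial in them of degree $d$ and weight $b$ is a monomial $z^\nu$ with
\begin{equation}\label{e:estimate}
r^\nu\le\vartheta^de^{-\langle b,w\rangle}.
\end{equation}
So an integer power series in these finitely many variables lies in $\Lambda$, provided its monomials have one weight and its complex radius of convergence is positive. This applies to $E^{\pm1}$, by Proposition~\ref{P:integral} and because \eqref{e:E} is holomorphic where $\sum|y_{i,b}|<1$. It also applies to the coefficient of any $t^a$ in $1/(\varepsilon_1\cdots\varepsilon_n)$. Consequently $\langle F_0,\dots,F_n\rangle_\sig^{\pm1}$ and $\res_\sig(G\omega_0/F_1\cdots F_n)$ lie in $\Lambda$ for every $G\in\Z[z,t^{\pm1}]$.

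Let $\xi_\alpha,\eta_\alpha\in\Z[z,t^{\pm1}]$ come from a Bezoutian \eqref{e:bez} of $F_1,\dots,F_n$. Define two elements of $\Lambda$:
\begin{align*}
L&=\det\Big(\delta_{\alpha\beta}+\sum_\sig\sgn\sig\cdot\res_\sig\frac{(F_0-1)\eta_\alpha\xi_\beta\,\omega_0}{F_1\cdots F_n}\Big)_{\alpha,\beta},\\
L'&=\prod_\sig\langle F_0,\dots,F_n\rangle_\sig^{\sgn\sig}.
\end{align*}
By Corollary~\ref{C:sum} and \eqref{e:norm}, the two sides of the theorem are $L(\lambda)$ and $L'(\lambda)$.

Now take $N$ large, in particular with $|S|\vartheta^N<1$, and take complex $z_s$ with $|z_s|=r_s^N$. After dilating $\Omega$ and the stars by $N$, each dominant term exceeds the sum of the absolute values of the other terms. So $F_0$ is invertible over $N\Omega$, and the dilated coloring of $NP$ is a coloring for the complex system. The series above converge to its residues and symbols. By Corollary~\ref{C:sum} and \eqref{e:norm}, $L(z)$ is the product of $F_0$ over the roots over $NP$. By Step 1 it equals $L'(z)$. Hence $L=L'$ in $\Lambda$, and $L(\lambda)=L'(\lambda)$.

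\smallskip
\emph{Step 3: $K$ is non-archimedean and the $f_i$ are analytic.} Let $f_i^{(l)}$ be partial sums of the $f_i$ exhausting their terms. For large $l$ they contain the relevant dominant terms, so the coloring remains valid and Step 2 applies. Their symbols converge to those of the $f_i$, because $E$ is a convergent series. It remains to show that the products over the roots converge.

Surround the images of the roots over $C$ by disjoint closed boxes in $\operatorname{int}P$ with affinoid preimages. Let $R$ be the product of their Banach algebras. The rest of $P$ is covered by finitely many compact sets near which $f$ has a B\'ezout row, so for large $l$ the system $f^{(l)}$ has no roots there.

Choose $\beta_1,\dots,\beta_d\in K[t^{\pm1}]$ forming a basis of $R/(f_1,\dots,f_n)$. The map $K^d\oplus R^n\to R$ given by the $\beta_j$ and the $f_i$ is surjective, and surjectivity is an open condition on bounded maps of Banach spaces. So the $\beta_j$ span $R/(f_1^{(l)},\dots,f_n^{(l)})$ for large $l$.

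Write $\Res$ and $\Res^{(l)}$ for the sums of residues over $P$. By Corollary~\ref{C:sum}, $\Res^{(l)}(\beta_i\beta_j)\to\Res(\beta_i\beta_j)$ and $\Res^{(l)}(f_0^{(l)}\beta_i\beta_j)\to\Res(f_0\beta_i\beta_j)$. The matrix $(\Res(\beta_i\beta_j))$ is invertible by local duality. Hence the $\beta_j$ remain a basis for large $l$, and the product of $f_0^{(l)}$ over the roots of $f^{(l)}$ is
$$\det\big(\Res^{(l)}(f_0^{(l)}\beta_i\beta_j)\big)\big/\det\big(\Res^{(l)}(\beta_i\beta_j)\big).$$
This converges to the same expression for $f$, which is $\prod f_0(x)^{\mu(x)}$.
\end{proof}

Corollary~\ref{C:sum} and Theorem~\ref{T:symb} together are Theorem B.

\section{Application to Laurent Polynomial Systems}

\subsection{Systems with finitely many roots}
Let $F$ be a complete flag of faces of $\D$, and put $\G_n=\D$. Choose a basis $q_1,\dots,q_n$ of $\Z^n$ such that $q_j$ is parallel to $\G_j$ and points from $\G_{j-1}$ towards $\G_j$. Put $u_j=t^{q_j}$. Parshin's residue at the corresponding flag of orbit closures is
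$$\res_F(\varphi\,\omega_0)=\det(q_1,\dots,q_n)\cdot\big(\text{constant term of $\varphi$ in }k((u_1))\cdots((u_n))\big).$$

\begin{proof}[Proof of Theorem A]
Let $X$ be the toric variety of $\D$, let $D=X\setminus\T$, and let $\cI_i=(f_i)$. The orbit $O_\G$ of a proper face is closed in its affine chart $X_\G$. The ideal $(f_1,\dots,f_n)\cap k[X_\G]$ defines the finite set of roots, which is disjoint from $O_\G$. So it contains an element $h_\G$ equal to $1$ on $O_\G$. Being regular on $X_\G$ and equal to $1$ on $O_\G$ is equivalent to the stated condition on initial forms.

The row $(b_{\G,i}f_i/h_\G)_i$ is a partition of unity at every subvariety whose generic point lies in $O_\G$. By Theorem~\ref{T:recip} and Corollary~\ref{C:toroidal}, the right side of Theorem A equals
$$\Phi_f(g)=\sum_{F\in\cF(Z)}\res_F\frac{g\,\omega_0}{f_1\cdots f_n}.$$
In particular it does not depend on the rows.

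Choose non-zero one-variable polynomials $p_j(t_j)=\sum_iB_{ji}f_i$. If $b_\G$ are rows for the system $p$, then $b_\G B$ are rows for $f$ with the same $h_\G$. Hence $\Phi_f(g)=\Phi_p(g\det B)$. For $p$ the set $\cF(Z)$ consists of one coordinate flag at each root, and Parshin's residue there is the Grothendieck residue. By \eqref{e:transf}, $\Phi_f(g)=\sum_x\Res_x(g)$.
\end{proof}

\begin{Rem}\label{R:all}
Substituting Theorem A into \eqref{e:norm} expresses $\prod_xf_0(x)^{\mu(x)}$ as a determinant of sums of flag residues. This holds for every system with finitely many roots and every Laurent polynomial $f_0$.

Suppose $\D=\D_1+\dots+\D_n$ and the face polynomials $f_i^\G$ have no common zero in $\T$. Choose an exponent $a_i$ of each $f_i^\G$, and an identity $\sum\beta_it^{-a_i}f_i^\G=1$ in which the exponents of the $\beta_i$ are parallel to $\G$. Then one can take $b_{\G,i}=\beta_it^{-a_i}$.
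\end{Rem}

\subsection{Developed systems}
Embed $k$ in a non-archimedean field $K$ so that $|k^\times|=1$. For a system over $k$, the amoeba $\cA_i$ consists of the $w$ whose maximum set on $\D_i$ is not a vertex. So the polytopes are developed exactly when $\cA=\{0\}$. The chambers are then the open normal cones at the vertices of $\D=\D_1+\dots+\D_n$. In each chamber the weights of the non-zero $y_{i,b}$ lie in an open half-space, so $E=1$. Thus our residue and symbol are those at a vertex in \cite{GKh,Kh,S}.

To compare the coefficients, choose $w_\G$ in the relative interior of the outer normal cone of each proper face $\G$. Let $P$ be the union of the simplices $[0,w_{\G_0},\dots,w_{\G_{n-1}}]$ over all complete flags. Let $D_i$ be the union of the facets of $\D$ whose $i$-th summand is a vertex, and color $w_\G$ by the least $i$ with $\G\subseteq D_i$. Colors do not decrease along a flag, so a flag gives a colorful simplex exactly when each $\G_j$ lies in $D_{j+1},\dots,D_n$ and in no other $D_i$. These are the flags counted in \cite[Theorem 2.4]{S}. The matrix $(\langle w_{\G_{j-1}},q_l\rangle)$ is triangular with negative diagonal. Hence our $c(A)$ is $(-1)^n$ times the coefficient of \cite{S}, and Theorem B specializes to Theorems 5.4 and 5.7 of \cite{S}.

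\subsection{Arbitrary polytopes}
Let $K$ be non-archimedean. A point of $\cA$ satisfies $n$ equations $\langle a_i-a_i',w\rangle=\log|f_{i,a_i'}/f_{i,a_i}|$ with $a_i\ne a_i'$. If the vectors $a_i-a_i'$ are dependent, these equations impose a non-trivial linear condition on the numbers $\log|f_{i,a}|$. So outside finitely many hyperplanes in the space of these numbers, $\cA$ is finite. Theorem B then covers all the roots, whatever the polytopes are. Here is a case where the cluster is not finite.

\begin{Example}
Let $f_1=1+x+y$ and $f_2=1+\alpha x+\epsilon/y$, with $|\alpha|=1$ and $0<|\epsilon|<1$, and let $f_0=x$. The two triangles share the outer normal $(-1,0)$, so they are not developed. The set $\cA$ is the segment from $(0,\log|\epsilon|)$ to the origin. There are six chambers, which we list by their dominant terms.
$$\begin{array}{c|cccccc}
(m_1,m_2)&(1,1)&(y,1)&(y,\alpha x)&(x,\alpha x)&(x,\epsilon/y)&(1,\epsilon/y)\\ \hline
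c(A)&-1&1&-1&1&-1&1\\
{[x,m_1,m_2]}&1&1&-\alpha&1&-1&1\\
E&(1-\epsilon)^{-1}&1&1&1&1&1
\end{array}$$
Theorem B gives $(1-\epsilon)/\alpha$ for the product of the first coordinates of the roots. This agrees with the eliminant $(1+x)(1+\alpha x)=\epsilon$. The facet resultant $1-\epsilon$ comes from the factor $E$.
\end{Example}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem C]
Write $\cB=\{z\in K^S:|z_s|=r_s\}$, where $S$ indexes the non-zero coefficients. Let $\tau_g(z)$ be the right side of the assumed formula. By \eqref{e:estimate}, applied at a point of each chamber, $\tau_g$ is an analytic function on the affinoid $\cB$, and hence bounded.

Let $Y\subset K^S\times\T$ be the variety of pairs consisting of a system and a root. It is a vector bundle over $\T$, so it is smooth, of dimension $|S|$. In characteristic zero it is finite \'etale, possibly empty, over a dense Zariski open subset of $K^S$. Hence there is a polydisc $\cB''\subseteq\cB'$ over which all the roots are simple and are given by analytic maps $x_j(z)$ with constant $\Log x_j$.

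For each set $H$ of indices, the condition that $\tau_g(z)=\sum_{j\in H}g(x_j(z))$ for all $g$ is closed in $z$. These finitely many closed sets cover $\cB''$. After shrinking $\cB''$ we may therefore assume that one $H$ works everywhere on it. By Newton's identities,
$$\chi_g(z,T)=\prod_{j\in H}\big(T-g(x_j(z))\big)$$
extends to a monic polynomial in $T$ whose coefficients are analytic on all of $\cB$. Let $C$ be the union of those components of the polyhedral set $\cA$ that contain a point $\Log x_j$ with $j\in H$.

Let $\cY$ be the analytic domain $|z_s|=r_s$ in the Berkovich space of $Y$. The map $\Log:\cY\to\cA$ is topologically proper. We claim that its fibres are non-empty and connected. This can be checked after extending the field, so we may rescale to have $w=0$ and all $r_s=1$. In the coordinates $x$ and $\zeta_{i,a}=z_{i,a}x^a$, all of absolute value $1$, the equations become $\sum_a\kappa_{i,a}\zeta_{i,a}=0$. Here the constants satisfy $|\kappa_{i,a}|\le1$, with equality at least twice for each $i$. Solve each equation for one variable with $|\kappa_{i,a}|=1$. The fibre becomes the subset of a unit polycircle on which certain linear forms with non-zero reductions have absolute value $1$. Its reduction is a non-empty open subset of a torus, which proves the claim.

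It follows that the preimage in $\cY$ of each component of $C$ is connected. It is also regular, being an analytic domain in a smooth space. The function $\chi_g(z,g(x))$ vanishes on an open part of it, near the graph of some $x_j$. By the identity theorem for connected normal spaces \cite[Lemma 2.1.4]{Co}, it vanishes on the whole preimage of $C$.

Taking $g=t_l^{\pm1}$, we see that these functions satisfy monic equations with bounded coefficients over $C$. So $C$ is bounded, and it is a cluster. Taking $g$ that separates the roots of $z\in\cB''$, we see that the $x_j(z)$, $j\in H$, are all the roots over $C$.

Thus $\tau_g$ agrees on $\cB''$ with the analytic function that Corollary~\ref{C:sum} gives for the sum of $g$ over the roots over $C$. By the identity theorem they agree on $\cB$. For $z\in\cB'$ the sums $\sum\mu(x)g(x)$ over $V_z$ and over the roots over $C$ are therefore equal for all $g$. In characteristic zero this forces the two sets to coincide.
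\end{proof}

If all $r_s=1$, then $\cA$ is a cone, and it contains a non-empty cluster only when $\cA=\{0\}$. So for non-developed polytopes of positive mixed volume, no constants attached to the vertices of $\D_1+\dots+\D_n$ make \eqref{e:sum} true for generic systems in characteristic zero. Non-constant coefficients, as in Theorem A, cannot be avoided.

\section{Appendix: Residues and Symbols}

\subsection{Parshin's reciprocity}
Let $X$ be complete and irreducible over $k$. For a flag with non-normal members, the residue and the symbol are the sum and the product over the branches in successive normalizations. We use the following facts; see \cite{Y} for residues, \cite{Ka} for symbols, and the summary in \cite[section 6]{S}.

For a given rational form $\omega$, only finitely many $\res_F\omega$ are non-zero, and $\res_F\omega=0$ if $\omega$ is regular at the generic point of $X_{n-1}$. If all members of a flag except $X_j$ are fixed, where $0\le j<n$, the sum of $\res_F\omega$ over all choices of $X_j$ is zero. The same statements hold for $\symb_F$ in multiplicative form, with invertibility of the $f_i$ in place of regularity.

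\subsection{Grothendieck residue}
The following facts hold in every characteristic; see \cite{SS,Ku}. At an isolated root, $(g,h)\mapsto\Res_x(gh)$ is a non-degenerate pairing on the algebra $\widehat\cO_x/(f_1,\dots,f_n)$ of dimension $\mu(x)$, and $\Res_x(gJ)=\mu(x)g(x)$. Suppose $p_j=\sum_iB_{ji}f_i$ and $x$ is an isolated root of $p$. Then
\begin{equation}\label{e:transf}
\Res^f_x(g)=\Res^p_x(g\det B),
\end{equation}
where the superscript indicates the system and the left side is $0$ if $x$ is not a root of $f$. If each $p_j$ depends only on $t_j$, the residue is the coefficient of $\bigwedge dt_j/(t_j-x_j)$ in the expansion of the form.

For Laurent polynomials write
\begin{equation}\label{e:bez}
f_i(t)-f_i(u)=\sum_jQ_{ij}(t,u)\Big(\frac{t_j}{u_j}-1\Big),\qquad\det Q=\sum_\alpha\xi_\alpha(t)\eta_\alpha(u).
\end{equation}
This can be done over the ring generated by the coefficients. Let $V$ be a finite set of isolated roots, $\Res_V=\sum_{x\in V}\Res_x$, and $R_V$ the product of their local algebras. The Bezoutian $\det Q$ is dual to the residue pairing: $g=\sum_\alpha\Res_V(g\eta_\alpha)\,\xi_\alpha$ in $R_V$. This factors the identity of $R_V$ through the coordinate space indexed by $\alpha$. Computing the determinant of multiplication by $f_0$ with the rule $\det(1+MN)=\det(1+NM)$, we get
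\begin{equation}\label{e:norm}
\prod_{x\in V}f_0(x)^{\mu(x)}=\det\Big(\delta_{\alpha\beta}+\Res_V\big((f_0-1)\eta_\alpha\xi_\beta\big)\Big)_{\alpha,\beta}.
\end{equation}

Over $\C$ the residue is $(2\pi i)^{-n}$ times the integral of the form over the Grothendieck cycle $\gamma_x$. This is the part of $\{|f_i|=\epsilon_i\}$ near $x$, oriented by $\bigwedge d\arg f_i$.

\subsection{Topological symbol}\label{S:top}
Let $u_0,\dots,u_n$ be invertible holomorphic functions on an $n$-dimensional complex manifold $M$. Their cup product in the Deligne cohomology group $H_{\mathcal D}^{n+1}(M,\Z(n+1))\cong H^n(M,\C^\times)$ is a homomorphism
$$\{u_0,\dots,u_n\}:H_n(M,\Z)\to\C^\times;$$
see \cite{EV,BM}. It is compatible with restriction to open subsets, multiplicative in each argument, and skew-symmetric. It is trivial if $u_i=-u_j$ for some $i\ne j$. If $u_0=e^h$, then
\begin{equation}\label{e:exp}
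\{u_0,\dots,u_n\}(\gamma)=\exp\Big(\frac1{(2\pi i)^n}\int_\gamma h\,\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_n}{u_n}\Big).
\end{equation}

\end{document}
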